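\documentclass[aps,floatfix,prc,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Separation of nuclei formed from jet and medium nucleons
using baryon number conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Deuterons associated with a jet are usually isolated by subtracting the
underlying event from a di-hadron correlation. The remainder still mixes
deuterons made of two jet nucleons with deuterons made of one jet nucleon and
one medium nucleon, and the enhancement of the coalescence parameter $B_2$ in
jets has been attributed to each. We show that the two can be separated in
data, because a nucleon taken from the medium leaves an excess antibaryon
there. If the jet and the medium are independent, one
trigger--deuteron--(anti)proton correlation gives the mixed yield in terms of
the balance function of the medium. If they are coupled, we derive an exact
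generating function for the yields of nuclei of any mass number $A$ containing
$k=0,\dots,A$ medium nucleons. It requires a medium of fixed baryon number
whose cells emit independently, a momentum window free of jet baryons, and a
particle weight which counts all cells equally. For thermal emission with
arbitrary flow we construct weights, in any window, which meet the last
condition to any accuracy. Neither the nuclear wave function nor the geometry
of the sources has to be known.
\end{abstract}

\maketitle

\section{Introduction}

Light nuclei are useful probes of high energy collisions because their yields
depend on how densely nucleons populate phase space. In the coalescence
picture~\cite{Butler,Sato,Scheibl} this information is summarized by the
parameter $B_A$,
\begin{equation}
E_A\frac{d^3N_A}{d^3p_A}=B_A\left(E_p\frac{d^3N_p}{d^3p_p}\right)^{A},
\qquad p_p=\frac{p_A}{A},
\label{Eq:BA}
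\end{equation}
where $A$ is the mass number. A compact or strongly correlated source of
nucleons gives a large $B_A$.

Sharma {\it et al.}~\cite{Sharma} proposed di-hadron correlations as a way to
tell deuterons produced in jets from those produced in the medium. They
evaluated Eq.~(\ref{Eq:BA}) with background subtracted yields per trigger
particle. In PYTHIA with an afterburner, the resulting $B_2^{trig}$ hardly
depends on the trigger momentum. ALICE has since measured jet-associated
deuterons~\cite{ALICE21,ALICE23,ALICE26}. The subtracted $B_2$ exceeds that of
the underlying event by a factor of about 15 in $pp$ collisions and more than
20 in $p$--Pb collisions~\cite{ALICE26}.

The interpretation of these measurements is not settled. The enhancement has
been ascribed to the phase space density of nucleons in the
jet~\cite{ALICE23,Kachelriess}, and Mr\'owczy\'nski inferred from it a jet
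source radius of $0.3\pm0.2$~fm~\cite{Mrowczynski}. Feng
{\it et al.}~\cite{Feng} pointed out that the subtraction keeps the deuterons
formed from one jet nucleon and one medium nucleon. In their AMPT study these
dominate at the measured momenta, and they concluded that the subtracted $B_2$
there says nothing about the phase space of jet nucleons (see also
Ref.~\cite{Review}). Their channel fractions are computed from products of
nucleon yields, which assigns the same coalescence probability to every kind of
pair. To our knowledge, no way of measuring the fractions has been given.

In this paper we give one, based on the antibaryons which balance the baryon
number of the nucleus. Balance functions were introduced in Ref.~\cite{Bass}
and have been studied inside jets~\cite{Behera}. ALICE has measured
antideuteron--antiproton correlations~\cite{ALICEfluct}. The closest earlier
work is that of Tripathy and Christiansen~\cite{Tripathy}, who found in two
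models that the balance function of an inclusive deuteron is about twice that
of a proton. We use this additivity to count how many nucleons of a
jet-associated nucleus came from the medium.

Section~\ref{Sec:Model} describes the model, and Sec.~\ref{Sec:Spectra} shows
why spectra are not sufficient. Section~\ref{Sec:Tag} separates the deuteron
channels for an independent jet and medium. Section~\ref{Sec:General} treats
coupled systems and arbitrary $A$, and Sec.~\ref{Sec:Weights} constructs the
weights which this requires. Section~\ref{Sec:Stat} gives the statistical
uncertainty, and Sec.~\ref{Sec:Conclusions} concludes. All results are
analytic.

\section{Coalescence with labeled nucleons}\label{Sec:Model}

We consider events with a high momentum trigger particle, taken to be a meson.
Rapidities $\Delta y$ and azimuths $\Delta\phi$ are measured from the trigger,
and $\langle\cdots\rangle$ is an average per trigger. At freeze-out each baryon
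or antibaryon $i$ belongs either to the jet system, which includes the recoil
jet, or to the medium. In small systems the medium is the underlying event. The
position, momentum, and species of the particle are denoted together by $z_i$.
We set $s_i=+1$ for an antibaryon and $s_i=-1$ for a baryon. For antinuclei
these signs are reversed.

A set $S$ of $A$ nucleons forms a nucleus in a chosen momentum bin with weight
$K(z_S)$. For any observable $O$ of the remaining particles,
\begin{equation}
\Big\langle\sum_{\rm nuclei}O\Big\rangle
=\Big\langle\sum_S K(z_S)\,O^{(S)}\Big\rangle ,
\label{Eq:Afterburner}
\end{equation}
where $O^{(S)}$ is evaluated with $S$ removed from the event. This is the usual
afterburner at first order in $K$. It neglects the chance, of order
$d/p\sim10^{-3}$ per particle, that another baryon is itself bound. The
function $K$ is arbitrary and may be the Wigner function of any nuclear wave
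function. We use $K\ge0$ only for inequalities. Below, ``exact'' means exact
within Eq.~(\ref{Eq:Afterburner}) and the stated assumptions.

Let $N_k$ be the yield from sets with exactly $k$ medium nucleons. For
deuterons we write
\begin{equation}
J=N_0,\qquad X=N_1,\qquad M=N_2
\end{equation}
for the jet--jet, jet--medium, and medium--medium yields.

The additional quantity to be recorded with each nucleus is a weighted net
antibaryon number, which we call the tag,
\begin{equation}
Q=\sum_i s_i h_i,\qquad h_i=h(q_i).
\label{Eq:Tag}
\end{equation}
The sum runs over the baryons and antibaryons outside the nucleus. Here $q_i$
is the momentum, and the weight $h$ vanishes outside a window $W$.

In practice only some protons and antiprotons are seen. We treat this as a
binomial loss~\cite{Kitazawa,Bzdak}: each (anti)baryon is recorded
independently with a known probability $\epsilon$, and is then given the weight
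$h/\epsilon$. Every observable below is of first degree in the weight of each
particle, so its mean is unchanged. We therefore omit $\epsilon$ until
Sec.~\ref{Sec:Stat}.

\section{Results}

\subsection{Spectra}\label{Sec:Spectra}

The standard subtraction compares a near-side bin with a control bin, which we
take to be the same bin rotated about the beam axis. It rests on two
assumptions.
\begin{enumerate}
\item[(a)] In triggered events the jet system and the medium are statistically
independent.
\item[(b)] The distribution of the medium is invariant under the rotation, and
jet nucleons do not contribute to the control bin.
\end{enumerate}
The control yield is then $M$, and the subtracted yield is
\begin{equation}
Y=J+X .
\label{Eq:Y}
\end{equation}

A simple example shows that proton and deuteron spectra do not fix $J/Y$. Let
nucleons of equal momenta coalesce with a weight proportional to
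$\exp(-r^2/a^2)$, where $r$ is their distance. Let the medium nucleons be
uncorrelated and uniform over the bin. Take Gaussian jet and medium sources,
each of variance $R_s^2$ per axis, with centers a distance $D$ apart. Averaging
the weight over positions gives
\begin{equation}
J:X:M=c\,r_p^2:2g\,r_p:1,\quad g=e^{-D^2/(a^2+4R_s^2)} .
\end{equation}
Here $r_p$ is the ratio of jet to medium nucleons in the bin. The factor $c$ is
the bin average of the $pn$ pair density of the jet at equal momenta, divided
by the square of its mean proton density. The ratio of the subtracted $B_2$ to
that of the underlying event is
\begin{equation}
\frac{B_2^{trig}}{B_2^{UE}}=\frac{Y/M}{r_p^2}=c+\frac{2g}{r_p}.
\label{Eq:Ambiguity}
\end{equation}
The fractions of Ref.~\cite{Feng} correspond to $c=g=1$.

The proton spectrum fixes neither parameter. It does not depend on $D$, and $c$
can be raised at fixed spectrum by concentrating the nucleons in fewer jets.
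For $r_p=0.1$, an enhancement of 15 follows from $c=1$ and $g=0.7$, with
$J/Y=1/15$. It also follows from $c=15$ and $g\to0$, with $J/Y\to1$. In both
cases the ratio is independent of the trigger momentum if $r_p$, $c$, and $g$
are. Such independence therefore does not identify coalescence inside the jet.

\subsection{Di-hadron correlations with a baryon tag}\label{Sec:Tag}

Let $\delta Q=Q-\langle Q\rangle$, where the mean is over all triggered events.
Define
\begin{equation}
\Delta F=\Big\langle\sum_{d\,\in\,{\rm near}}\delta Q\Big\rangle
-\Big\langle\sum_{d\,\in\,{\rm control}}\delta Q\Big\rangle ,
\end{equation}
with $h$ rotated together with the bin in the second term. This is the usual
subtracted yield, with each deuteron weighted by $\delta Q$.

Split $\delta Q=\delta Q_J+\delta Q_M$ into jet and medium parts, each of mean
zero. Let $f_J$ and $f_M$ be the mean nucleon densities in $z$. We define the
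response $\alpha(z)$ of the medium by
\begin{equation}
f_M(z)\,\alpha(z)=\Big\langle\sum_{j\in{\rm medium}}
\delta(z-z_j)\,\delta Q_M^{(j)}\Big\rangle .
\end{equation}
It is the baryon balance function of a medium nucleon at $z$, integrated with
the weight $h$. Let $\ell_1$ and $\ell_2$ be the means of $\delta Q_J$ per
jet--medium and per jet--jet deuteron. Under (a) and (b),
\begin{equation}
\Delta F=(\bar\alpha+\ell_1)\,X+\ell_2\,J ,
\label{Eq:Linear}
\end{equation}
where
\begin{equation}
\bar\alpha=\frac{\int dz\,dz'\,f_J(z')K(z',z)f_M(z)\,\alpha(z)}
{\int dz\,dz'\,f_J(z')K(z',z)f_M(z)} .
\label{Eq:Abar}
\end{equation}
Correlations within the jet and within the medium are arbitrary.

To derive Eq.~(\ref{Eq:Linear}), put $O=\delta Q$ in
Eq.~(\ref{Eq:Afterburner}) and take the three channels in turn. A jet--jet pair
leaves the medium untouched, so by (a) this channel gives
$\ell_2J+J\langle\delta Q_M\rangle=\ell_2J$. For jet--medium pairs the average
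factorizes by (a). Their yield $X$ is the denominator of Eq.~(\ref{Eq:Abar}),
and their $\delta Q_M$ term is its numerator, so they give
$(\bar\alpha+\ell_1)X$. For medium--medium pairs the jet term is
$M\langle\delta Q_J\rangle=0$ in both bins. The medium term is the same in both
bins by (b), and cancels. Adding the channels gives the result.

There are two windows for which $\ell_1$ and $\ell_2$ are known without a model
of the jet.

{\it Sideband.} Suppose that no jet baryon or antibaryon enters $W$. It is also
enough that their contribution to $Q$ is independent of the near-side jet
nucleons. Then $\ell_1=\ell_2=0$ and
\begin{equation}
X=\frac{\Delta F}{\bar\alpha}.
\label{Eq:Sideband}
\end{equation}
The jet--jet channel drops out identically. A nonzero $\Delta F$ thus
establishes jet--medium coalescence even if $\bar\alpha$ is unknown.

{\it Cone.} Suppose that $W$ contains all baryons and antibaryons of the
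trigger jet and none of the recoil jet, that $h=1$ in $W$, and that the net
baryon number of the trigger jet is fixed. Removing $n$ of its nucleons raises
$Q_J$ by exactly $n$. Then $\ell_1=1$, $\ell_2=2$, and
\begin{equation}
X=\frac{2Y-\Delta F}{1-\bar\alpha}.
\label{Eq:Cone}
\end{equation}
Equivalently, $J=\Delta F-Y-\bar\alpha X$. The limit $J\le\Delta F-Y$ therefore
needs only $\bar\alpha\ge0$.

\begin{table}
\caption{Mean of $\delta Q$ per near-side particle, for an independent jet and
medium. The first row tests the choice of window.}
\label{Tab:Tags}
\begin{tabular}{l c c}
\hline\hline
Particle & Sideband & Cone\\ \hline
Jet proton & $0$ & $1$\\
Jet--jet deuteron & $0$ & $2$\\
Jet--medium deuteron & $\bar\alpha$ & $1+\bar\alpha$\\
\hline\hline
\end{tabular}
\end{table}

With either window, the coalescence parameter of the jet alone is
\begin{equation}
B_2^{JJ}=B_2^{trig}\left(1-\frac{X}{Y}\right).
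\label{Eq:BJJ}
\end{equation}
The same derivation applied to single protons gives the first row of
Table~\ref{Tab:Tags}. The condition on the window can therefore be tested with
protons, which are about a thousand times more abundant than deuterons. This
test matters at low momenta, where jets are wide. If jets leak into the
sideband with $|\ell_n|\le n\ell$, Eq.~(\ref{Eq:Linear}) gives
$|\bar\alpha X-\Delta F|\le2\ell Y$.

The wave function and the position of the jet enter these formulas only through
the averaging in Eq.~(\ref{Eq:Abar}). If $\alpha(z)$ is the same for all medium
nucleons near the momentum $p_d/2$, they drop out completely. In that case
$\bar\alpha$ is measured as the mean $\delta Q$ per proton in the control bin.
More generally, if $\alpha_-\le\alpha(z)\le\alpha_+$ for the nucleons which
contribute, then $\alpha_-\le\bar\alpha\le\alpha_+$ for every jet source and
every $K\ge0$.

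This interval can be narrow even when baryon number is conserved locally.
Suppose that the rapidity of the balancing antibaryon is Gaussian, with width
$\sigma$, about the space-time rapidity of the nucleon, and that the rest of
the medium contributes zero on average. (A Gaussian model of local conservation
is fitted to Pb--Pb data in Ref.~\cite{Vovchenko}, with a width of about 0.8
before thermal smearing.) Let $x\sigma$ be the space-time rapidity of the
nucleon, measured from the rapidity of the trigger. Take $h=1$ for
$x_1<|\Delta y|/\sigma<x_2$ at all azimuths and transverse momenta. With $\Phi$
the standard normal distribution function,
\begin{align}
\alpha(x)&=\sum_{\pm}\left[\Phi(x_2\pm x)-\Phi(x_1\pm x)\right],\\
\alpha'(x)&=2\Phi'(x)\big[e^{-x_1^2/2}\sinh x_1x\nonumber\\
&\qquad\qquad-e^{-x_2^2/2}\sinh x_2x\big].
\end{align}
The ratio $\sinh x_2x/\sinh x_1x$ increases for $x>0$, so $\alpha'$ changes
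sign at most once there. For $x_1=5/6$ and $x_2=3/2$, $\alpha$ rises from
$0.2710$ at $x=0$ to $0.2857$ at $x\simeq0.89$, and falls to $0.2759$ at
$x=1.25$. If the contributing nucleons have $|x|\le1.25$,
Eq.~(\ref{Eq:Sideband}) gives
\begin{equation}
3.50\,\Delta F\le X\le3.69\,\Delta F .
\end{equation}
The geometry, which left $X$ undetermined in Eq.~(\ref{Eq:Ambiguity}), now
affects it by less than $\pm3\%$. For $\sigma=0.9$ the window is
$0.75<|\Delta y|<1.35$. For $\sigma=1.2$ it is $1.0<|\Delta y|<1.8$, the range
used in pseudorapidity for the background in Ref.~\cite{Sharma}.

\subsection{Coupled systems and heavier nuclei}\label{Sec:General}

In heavy ion collisions assumptions (a) and (b) fail. The jet loses energy, and
the medium responds by emitting additional baryons around it~\cite{Luo}. The
subtracted yield then contains medium--medium deuterons as well. We now drop
(a), (b), and the control bin, and assume the following instead.
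\begin{enumerate}
\item[(i)] The net baryon number $B_M$ of the medium is the same in every
event. We take $B_M=0$.
\item[(ii)] Let the configuration of an event consist of the entire jet system,
the numbers of medium baryons and antibaryons, and the cell $\theta_i$ which
emits each of them. Given the configuration, they are emitted independently,
with normalized momentum distributions $\kappa_{\theta_i}(q)$.
\item[(iii)] No jet baryon or antibaryon enters $W$.
\end{enumerate}
Assumption (ii) describes the usual sampling of a freeze-out surface. The
distribution of configurations is arbitrary. It may include energy loss, wakes,
fluctuating flow, baryon diffusion, and local conservation of any range.

We call a weight {\it flat} if
\begin{equation}
\int d^3q\,h(q)\,\kappa_\theta(q)=1\quad\mbox{for every cell }\theta .
\label{Eq:Flat}
\end{equation}
A flat weight counts every medium baryon once on average, although it uses only
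those in $W$. In the simplest model of global conservation, all medium baryons
and antibaryons share one distribution. A constant weight, equal to the inverse
of the probability of entering $W$, is then flat. Flowing media are treated in
Sec.~\ref{Sec:Weights}.

For each nucleus, form the following product over the other baryons and
antibaryons:
\begin{equation}
w(u)=\prod_i\left[1+(u^{s_i}-1)\,h_i\right].
\label{Eq:w}
\end{equation}
Products of this type underlie binomial efficiency
corrections~\cite{Kitazawa,Bzdak}. Our main result is that, under (i)--(iii)
and for a flat weight,
\begin{equation}
\Big\langle\sum_{\rm nuclei}w(u)\Big\rangle=\sum_{k=0}^{A}N_k\,u^k .
\label{Eq:Main}
\end{equation}

To prove it, fix the configuration and a set $S$ with $k$ medium members. By
(iii), jet particles contribute factors of one to Eq.~(\ref{Eq:w}). By (ii),
the factors of the medium particles outside $S$ are independent of each other
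and of $K(z_S)$. By Eq.~(\ref{Eq:Flat}), the factor of particle $i$ has mean
$u^{s_i}$. By (i), antibaryons outnumber baryons among these particles by
exactly $k$, so the product of the means is $u^k$. The conditional mean of
$K(z_S)w^{(S)}(u)$ is therefore $u^k$ times that of $K(z_S)$. Summing over $S$
and averaging over configurations gives Eq.~(\ref{Eq:Main}).

For general $B_M$ the same argument gives $u^{k-B_M}$. A fixed nonzero value is
removed by multiplying $w$ by $u^{B_M}$. If baryon number passes between the
jet and the medium, so that (i) fails, the left side of Eq.~(\ref{Eq:Main})
generates the distribution of $k-B_M$ instead.

Only finitely many correlations are needed. Expand $w(1+t)=\sum_jw_jt^j$, and
let $F_j=\langle\sum_{\rm nuclei}w_j\rangle$. Each term of $w_j$ involves at
most $j$ particles. Comparing powers of $t$ in Eq.~(\ref{Eq:Main}) gives
$F_j=\sum_k\binom{k}{j}N_k$. Substituting $t=u-1$ then gives
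\begin{equation}
N_k=\sum_{j=k}^{A}(-1)^{j-k}\binom{j}{k}F_j .
\label{Eq:Inverse}
\end{equation}
The first coefficients are $w_0=1$, $w_1=Q$, and
\begin{equation}
w_2=\sum_{i<j}s_is_jh_ih_j+\sum_{i:\,s_i=-1}h_i .
\end{equation}
For deuterons this yields
\begin{equation}
J=F_0-F_1+F_2,\quad X=F_1-2F_2,\quad M=F_2 .
\end{equation}
For $A=1$ it yields the jet protons, $N_0=F_0-F_1$, with the response of the
medium removed. Inserting the $k=0$ yields of nuclei and protons in
Eq.~(\ref{Eq:BA}) gives a $B_A$ to which no medium nucleon contributes.

The result is stable if the weight is only nearly flat. Suppose that the
integral in Eq.~(\ref{Eq:Flat}) equals $1+e_\theta$, with
$|e_\theta|\le\delta$. Let $n_B$ be an upper limit on the number of medium
baryons and antibaryons. In the proof above, $u^k$ is replaced by
\begin{equation}
u^k\prod_i\left[1+(1-u^{-s_i})\,e_{\theta_i}\right].
\end{equation}
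On the circle $|u-1|=1/2$ we have $|u|\le3/2$ and $|1-u^{\pm1}|\le1$. The
product over $i$ thus differs from one by at most $(1+\delta)^{n_B}-1$.
Cauchy's estimate for the coefficient of $t^j$ gives
\begin{equation}
\Big|F_j-\sum_k\binom{k}{j}N_k\Big|
\le2^j\Big(\frac32\Big)^{\!A}\big[(1+\delta)^{n_B}-1\big]F_0 .
\label{Eq:Stability}
\end{equation}
Hence Eq.~(\ref{Eq:Inverse}) converges to the true yields as $\delta\to0$.

\subsection{Weights for a flowing medium}\label{Sec:Weights}

A cell which flows along the jet sends few particles into a sideband, so it is
not obvious that nearly flat weights exist. We now construct them in an
arbitrarily small window.

Use the coordinates $q=(\rho,\Delta y,\Delta\phi)$, with $p_T=m\sinh\rho$. The
Cooper--Frye distribution~\cite{Cooper} of the recorded (anti)protons is
\begin{equation}
\kappa_\theta(q)\propto\sinh\rho\,\cosh\rho\;(\nu\cdot p)\,e^{-\beta\cdot p}.
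\label{Eq:CF}
\end{equation}
Here $\beta^\mu$ is the flow velocity divided by the temperature, and $\nu^\mu$
is the normal to the freeze-out surface. We let $\theta=(\beta,\nu)$ range over
any compact set of pairs of future timelike vectors.

We use two properties of Eq.~(\ref{Eq:CF}). First, $p^\mu$ is an entire
function of the three coordinates, and the normalization is continuous in
$\theta$. Each $\kappa_\theta$ is therefore entire, and the family is uniformly
bounded on bounded complex sets. Second, $\beta\cdot p$ is bounded below and
$\nu\cdot p$ above by fixed positive multiples of the energy. The largest
probability, over all cells, of emission outside a box $V$ therefore tends to
zero as $V$ grows to cover all momenta. We call this probability $\tau(V)$. Any
other family with these two properties may be used in place of
Eq.~(\ref{Eq:CF}).

Let $W$ be any box free of jet baryons, and let $V$ be a larger box of physical
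momenta which contains it. Shift and rescale the coordinates so that
$W=[-1,1]^3$ and $V\subset[-L,L]^3$. Let
$P_{\bf m}(q)=\prod_{a=1}^3P_{m_a}(q_a)$ be a product of Legendre polynomials,
of total degree $|{\bf m}|$. For $q\in W$ define
\begin{equation}
h_n(q)=\sum_{|{\bf m}|\le n}P_{\bf m}(q)
\prod_{a=1}^3\Big(m_a+\frac12\Big)\int_Vd^3q'\,P_{\bf m}(q').
\label{Eq:hn}
\end{equation}
This is classical polynomial extrapolation from $W$ to $V$. It depends only on
$W$, $V$, and $n$, and on no property of the medium. For every $R>2L$, the
weight $h_n$ is flat up to
\begin{equation}
\delta\le\tau(V)+2\,|V|\,C_R\,(n+1)^6\left(\frac{2L}{R}\right)^{n}.
\label{Eq:Delta}
\end{equation}
Here $|V|$ is the volume of $V$, and $C_R$ is the supremum of
$|\kappa_\theta(q)|$ over all cells and all complex $q$ with $|q_a|\le R$.

The proof starts from the orthogonality of the Legendre polynomials, which
gives
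\begin{equation}
\int_Wh_n\,G=\int_VG
\label{Eq:Reproduce}
\end{equation}
for every polynomial $G$ of total degree at most $n$. We have $|P_m|\le1$ on
$[-1,1]$. On $[-L,L]$, Laplace's integral for $P_m$ gives
$|P_m|\le(L+\sqrt{L^2-1})^m\le(2L)^m$. Since $\sum_{m=0}^n(2m+1)=(n+1)^2$,
\begin{equation}
\int_W|h_n|\le|V|\,(n+1)^6\,(2L)^n .
\label{Eq:Norm}
\end{equation}

Now let $G$ be the Taylor polynomial of $\kappa_\theta$ of total degree $n$ at
the center of $W$. Take a real point $q$ with all $|q_a|\le r$, where $r=1$ or
$r=L$. The function $\lambda\mapsto\kappa_\theta(\lambda q)$ is bounded by
$C_R$ for $|\lambda|\le R/r$, so its $j$th Taylor coefficient is at most
$C_R(r/R)^j$ in modulus. Summing over $j>n$ and using $r/R<1/2$ gives
\begin{equation}
|\kappa_\theta(q)-G(q)|\le C_R\,(r/R)^n .
\label{Eq:Taylor}
\end{equation}
By Eq.~(\ref{Eq:Reproduce}),
\begin{align}
\int_Wh_n\kappa_\theta-1={}&\int_Wh_n(\kappa_\theta-G)-\int_V(\kappa_\theta-G)
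\nonumber\\
&-\Big(1-\int_V\kappa_\theta\Big).
\end{align}
The first term is bounded using Eq.~(\ref{Eq:Norm}) and Eq.~(\ref{Eq:Taylor})
with $r=1$. The second is bounded using Eq.~(\ref{Eq:Taylor}) with $r=L$. The
third is at most $\tau(V)$ in modulus. Their sum gives Eq.~(\ref{Eq:Delta}).

Choosing first $V$ and then $n$ large makes $\delta$ as small as desired.
Equations~(\ref{Eq:Inverse}) and (\ref{Eq:Stability}) then have the following
consequence. {\it Under (i)--(iii) and Eq.~(\ref{Eq:CF}), all $A+1$ yields
$N_k$ are uniquely determined by the yield of the nucleus and its correlations
with at most $A$ (anti)protons in $W$.} Indeed, two models which agree on these
data have the same $F_0,\dots,F_A$ for every $h_n$, and $V$ and $n$ can be
chosen to make $\delta$ small in both. They have the same $N_k$ even if their
flow, jets, and wave functions differ.

The weights $h_n$ oscillate and grow with $n$, which increases the statistical
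error. The limit shows that the separation is possible in principle. A
measurement would use a wide window and a low order.

\subsection{Statistical precision}\label{Sec:Stat}

We estimate the sample needed for the method of Sec.~\ref{Sec:Tag}, with $h=1$
in $W$. Let $n_d$ be the number of deuterons in the control bin, and let
$r_d=Y/M$, so that the near side has $n_d(1+r_d)$. Let $v$ be the mean square
of the recorded net antiproton number in $W$ for events with a deuteron. We
take $v$ to be the same in both bins and set $\langle Q\rangle=0$.

Because deuterons are rare, the variance of each tagged sum is its number of
deuterons times $v/\epsilon^2$. Equation~(\ref{Eq:Sideband}) then has the
statistical uncertainty
\begin{equation}
\frac{\sigma_X}{Y}\simeq
\frac{\sqrt{v\,(2+r_d)}}{\epsilon\,\bar\alpha\,r_d\,\sqrt{n_d}} .
\end{equation}
For the cone, $\bar\alpha$ is replaced by $1-\bar\alpha$, and $v$ is the mean
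square deviation from $2\epsilon$.

ALICE finds $r_d\approx0.1$~\cite{ALICE23}. For illustration we assume
$\epsilon=0.15$, $v=0.5$, and $\bar\alpha=0.28$. Then
$\sigma_X/Y\approx240/\sqrt{n_d}$ for the sideband and $95/\sqrt{n_d}$ for the
cone. The pure jet--jet picture has $X=0$, and the picture of Ref.~\cite{Feng}
has $X\approx Y$. Separating them by five standard deviations takes about
$1.5\times10^6$ deuterons with the sideband and $2\times10^5$ with the cone.
These figures indicate the scale only and include no systematic uncertainties.

\section{Conclusions}\label{Sec:Conclusions}

Di-hadron subtraction measures the sum of jet--jet and jet--medium coalescence,
and spectra do not determine either part. We showed that correlations with
baryon number supply the missing information. For an independent jet and
medium, Eqs.~(\ref{Eq:Sideband})--(\ref{Eq:BJJ}) give the coalescence parameter
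of the jet alone from one additional correlation and the balance function of
the medium. This is the quantity from which a jet source radius should be
extracted, and whose dependence on the trigger momentum tests coalescence in
jets.

For a jet coupled to a thermal medium, Eq.~(\ref{Eq:Main}) separates every
channel of a nucleus of any mass number. The weights it requires can be
approximated to any accuracy in any window free of jet baryons, without
knowledge of the flow.

The method has not been applied here to data or to an event generator. It
relies on jet baryons being absent from the sideband or contained in the cone,
and on binomial losses. The result for coupled systems also excludes baryon
transfer between the jet and the medium, and momentum correlations at fixed
emission cells. The proton test in Table~\ref{Tab:Tags} and the agreement
between the sideband and the cone provide checks within the same data set.

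\begin{thebibliography}{99}
\bibitem{Butler} S.~T. Butler and C.~A. Pearson, Phys. Rev. {\bf 129}, 836
(1963).
\bibitem{Sato} H.~Sato and K.~Yazaki, Phys. Lett. B {\bf 98}, 153 (1981).
\bibitem{Scheibl} R.~Scheibl and U.~Heinz, Phys. Rev. C {\bf 59}, 1585 (1999).
\bibitem{Sharma} N.~Sharma, T.~Perez, A.~Castro, L.~Kumar, and C.~Nattrass,
arXiv:1803.02313.
\bibitem{ALICE21} ALICE Collaboration, Phys. Lett. B {\bf 819}, 136440 (2021).
\bibitem{ALICE23} ALICE Collaboration, Phys. Rev. Lett. {\bf 131}, 042301
(2023); Erratum, {\bf 132}, 109901 (2024).
\bibitem{ALICE26} ALICE Collaboration, arXiv:2602.22880.
\bibitem{Kachelriess} M.~Kachelrie\ss, S.~Ostapchenko, and J.~Tjemsland,
arXiv:2303.08437.
\bibitem{Mrowczynski} S.~Mr\'owczy\'nski, arXiv:2312.17695.
\bibitem{Feng} Y.-H. Feng, C.~M. Ko, Y.-G. Ma, K.-J. Sun, X.-N. Wang, Z.~Yang,
and S.~Zhang, arXiv:2408.01634.
\bibitem{Review} J.~Aichelin {\it et al.}, arXiv:2611.02958, Sec.~4.4.
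\bibitem{Bass} S.~A. Bass, P.~Danielewicz, and S.~Pratt, Phys. Rev. Lett.
{\bf 85}, 2689 (2000).
\bibitem{Behera} S.~C. Behera and A.~Khuntia, arXiv:2602.03637.
\bibitem{ALICEfluct} ALICE Collaboration, Phys. Rev. Lett. {\bf 131}, 041901
(2023).
\bibitem{Tripathy} S.~Tripathy and P.~Christiansen, arXiv:2509.03195.
\bibitem{Kitazawa} M.~Kitazawa and M.~Asakawa, Phys. Rev. C {\bf 86}, 024904
(2012).
\bibitem{Bzdak} A.~Bzdak and V.~Koch, Phys. Rev. C {\bf 86}, 044904 (2012).
\bibitem{Vovchenko} V.~Vovchenko, Phys. Rev. C {\bf 110}, L061902 (2024).
\bibitem{Luo} A.~Luo, Y.-X. Mao, G.-Y. Qin, E.-K. Wang, and H.-Z. Zhang, Phys.
Lett. B {\bf 837}, 137638 (2023).
\bibitem{Cooper} F.~Cooper and G.~Frye, Phys. Rev. D {\bf 10}, 186 (1974).
\end{thebibliography}

\end{document}
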